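\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cesàro-Hardy operators by factorization]{Cesàro-Hardy operators on $L^p[0,1]$: partial fractions, factorization and fine spectrum}
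\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the description, due to Abadías, Mahillo and Miana, of the fine spectra of the Cesàro-Hardy operator $\Ca$ and of its dual on the Lebesgue spaces of $[0,1]$. All orders $\Real\alpha>0$ and the endpoint exponents are covered. The binomial series expresses $\Ca$ as a norm convergent sum of resolvents of the classical operator $\CC_1$. It follows that $\lambda-\Ca$, for $\lambda\neq0$, is an invertible operator times a polynomial in $\CC_1$, and all the spectral sets are read from this factorization. No semigroup theory, sectorial calculus or Wiener-Hopf theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

The spectral theory of the averaging operator
\[
    \CC f(s)=\frac1s\int_0^s f(u)\,du
\]
goes back to A. Brown, P. R. Halmos and A. L. Shields \cite{BHS}, who worked in $L^2$. The spaces $L^p(0,\infty)$ were then treated by D. W. Boyd \cite{Boyd}, and the spaces $L^p[0,1]$ by G. Leibowitz \cite{Leib1}. Averages of fractional order were later studied through $C_0$-semigroups, on the half-line in \cite{LMPS} and on sequence spaces in \cite{AM}.

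On the unit interval, the operators of order $\alpha$, with $\Real\alpha>0$, are
\[
    \Ca f(s)=\frac{\alpha}{s^\alpha}\int_0^s(s-u)^{\alpha-1}f(u)\,du,
    \qquad
    \Ca^*f(s)=\alpha\int_s^1\frac{(u-s)^{\alpha-1}}{u^\alpha}f(u)\,du,
\]
so that $\CC_1=\CC$. Recently, L. Abadías, A. Mahillo and P. J. Miana \cite[Theorems 5.3 and 5.4]{AMM} described their fine spectra in terms of the function
\begin{equation}\label{eq:F}
    F(w):=\alpha\int_0^1(1-u)^{\alpha-1}u^{w-1}\,du=\frac{\Gamma(\alpha+1)\Gamma(w)}{\Gamma(\alpha+w)},\qquad \Real w>0.
\end{equation}
They first compute the fine spectra of the generators of two weighted Koopman semigroups. They then transfer this information by the spectral mapping theorems of M. Haase \cite[Theorem 2.7.8]{Haase} and J. Oliva-Maza \cite{OM}. The asymptotics of gamma quotients in a sector and Titchmarsh's convolution theorem also enter their proof.

Older theory offers a second route. The substitution $s=e^{-x}$ turns $\Ca$ into a Wiener-Hopf operator with integrable kernel, and the results of M. G. Krein \cite{Krein} give its spectrum and Fredholm index. Those results rest on the Wiener-Lévy theorem, and the eigenvalue problem needs a further argument when the symbol vanishes on the real line. See also \cite{Leib2} for the spectra of Hausdorff operators on $\ell^p$.

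Our aim is to prove both theorems of \cite{AMM} directly. We show that, for $\lambda\neq0$,
\begin{equation}\label{eq:intro}
    \lambda-\Ca=U\,(I-v_1\CC)\cdots(I-v_m\CC)\quad\text{on }L^p[0,1],
\end{equation}
where $U$ is invertible and $v_1,\dots,v_m$ are the solutions of $F(w)=\lambda$ with $\Real w\geq 1-1/p$. Each factor is then understood by solving a first order differential equation. We also obtain two sets which \cite{AMM} leaves undetermined: the exact approximate point spectrum of $\Ca^*$, and the residual spectrum of $\Ca$ on $L^\infty[0,1]$.

The ingredients have precedents. The formulas for $I-v\CC$ in Section \ref{sec:classical} are classical, see \cite{Boyd,Leib1}, and they have counterparts for the generators in \cite[Section 3]{AMM}. Dividing out zeros is the usual device behind spectral mapping theorems and Wiener-Hopf factorization. Series of resolvents have been studied by A. R. Mirotin \cite{Mir1}, who also observed on $L^2(0,\infty)$ that $\Ca$, for $\alpha>0$, is a holomorphic function of $\CC$ only when $\alpha$ is an integer \cite{Mir2}. The proof of Lemma \ref{lem:inverse} is the standard argument for commuting perturbations, see \cite[Theorem IV.3.6]{Kato}. What we add is the observation that the partial fraction expansion of $F$ places $\Ca$ in a class of series of resolvents where dividing by $I-v\CC$ just multiplies the $n$-th coefficient by $n/(n+v)$, and where invertibility is decided by partial sums.

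Section \ref{sec:classical} deals with the operator $\CC$, Section \ref{sec:factorization} proves \eqref{eq:intro}, and Section \ref{sec:spectra} derives the fine spectra.

We end this introduction with notation. Throughout, $\Real\alpha>0$, $1<p\leq\infty$, and $q\in[1,\infty)$ is the conjugate exponent. The operator $\Ca$ acts on $L^p=L^p[0,1]$ and $\Ca^*$ acts on $L^q$. We identify $L^p$ with the dual of $L^q$ through the pairing $\int_0^1hf$. Put
\[
    a:=\frac1q=1-\frac1p,\qquad \Pi:=\{w\in\C:\Real w\geq a\},\qquad \Pi_p:=\{w\in\C: s^{w-1}\in L^p\}.
\]
Thus $\Pi_p$ is the interior $\Pi^\circ$ if $p<\infty$, and $\Pi_\infty=\Pi$. Note that $F$ has no zeros in $\Pi$.

The spectral sets of a bounded operator $K$ are defined as in \cite{AMM}. A number $\lambda$ belongs to $\sigma_{point}(K)$ if $\lambda-K$ is not injective, and to $\sigma_r(K)$ if its range is not dense. It belongs to $\sigma_{ap}(K)$ if $\lambda-K$ is not bounded below, that is, if it is not injective or its range is not closed. It belongs to $\sigma_{ess}(K)$ if the kernel of $\lambda-K$ has infinite dimension or its range has infinite codimension.

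From operator theory we use only the following textbook facts, see \cite{Kato,Rudin}. Here $K$ acts on a Banach space $X$ and $K'$ is its dual.
\begin{enumerate}[(A)]
    \item The spectral radius is $r(K)=\lim_k\norm{K^k}^{1/k}$, and $\sigma(\rho(K))=\rho(\sigma(K))$ for every rational function $\rho$ without poles in $\sigma(K)$.
    \item We have $\sigma(K)=\sigma(K')$, and $\ker K'$ is the dual of $X/\overline{\ran K}$. The operator $K$ is bounded below if and only if $K'$ is onto. The range of $K$ is closed if and only if that of $K'$ is closed. A range of finite codimension is closed.
\end{enumerate}

\section{The classical Cesàro-Hardy operator on \texorpdfstring{$L^p[0,1]$}{Lp[0,1]}}\label{sec:classical}

In this section we check boundedness and solve the equation $f-v\CC f=h$. Since $\norm{f(u\,\cdot)}_p\leq u^{a-1}\norm{f}_p$, Minkowski's inequality shows that the operator $H_kf(s):=\int_0^1k(u)f(us)\,du$ satisfies
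\begin{equation}\label{eq:mink}
    \norm{H_k}\leq\int_0^1\abs{k(u)}\,u^{a-1}\,du .
\end{equation}
The kernel $k(u)=\alpha(1-u)^{\alpha-1}$ gives $H_k=\Ca$, which is therefore bounded on $L^p$. By Fubini's theorem, justified by \eqref{eq:mink} for $\abs{k}$, we have $\int_0^1(\Ca^*h)f=\int_0^1h\,\Ca f$ for $h\in L^q$ and $f\in L^p$. Hence $\Ca^*$ is bounded on $L^q$, and $\Ca$ is its dual.

For $\Real z>-a$, let $R_z$ be the operator $H_k$ with $k(u)=u^z$. Then $R_0=\CC$ and $\norm{R_z}\leq1/(\Real z+a)$.

\begin{lemma}\label{lem:resolvent}
Let $\Real z>-a$. Then
\begin{equation}\label{eq:res}
    z\,\CC R_z=zR_z\CC=\CC-R_z .
\end{equation}
Consequently $I+z\CC$ is invertible, $R_z=\CC(I+z\CC)^{-1}$, and $\sigma(\CC)\subseteq\{1/w:w\in\Pi\}\cup\{0\}$.
\end{lemma}

\begin{proof}
Both $\CC R_zf(s)$ and $R_z\CC f(s)$ are equal to
\[
    \int_0^1\!\!\int_0^1u^zf(tus)\,dt\,du=\int_0^1f(xs)\int_x^1u^{z-1}\,du\,dx,
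\]
and $z\int_x^1u^{z-1}\,du=1-x^z$. This is \eqref{eq:res}. It shows that $I-zR_z$ is the inverse of $I+z\CC$ and that $(I+z\CC)R_z=\CC$. Taking $z=-w$, we see that $I-w\CC$ is invertible whenever $w\notin\Pi$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $v\in\Pi$. Then:
\begin{enumerate}[(i)]
    \item The kernel of $I-v\CC$ is spanned by $s^{v-1}$ if $v\in\Pi_p$, and is trivial otherwise.
    \item The operator $I-v\CC$ is onto if and only if $\Real v>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in L^p$, $h=f-v\CC f$ and $y(s)=\int_0^sf$. The function $s^{-v}y(s)$ is locally absolutely continuous on $(0,1]$, and its derivative is $s^{-v}h(s)$. If $h=0$, then $y$ is a multiple of $s^v$, so $f$ is a multiple of $s^{v-1}$. Since $v\,\CC s^{v-1}=s^{v-1}$, item (i) follows.

Suppose that $\Real v=a$. Hölder's inequality gives $\abs{s^{-v}y(s)}\leq\norm f_p$, and so
\begin{equation}\label{eq:obstruction}
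    \abs*{\int_\e^1s^{-v}h(s)\,ds}\leq2\norm f_p,\qquad 0<\e<1 .
\end{equation}
The function $h_0(s)=s^{v-1}/\log(e/s)$ belongs to $L^p$, because $p>1$. But $\int_\e^1s^{-v}h_0(s)\,ds=\log\log(e/\e)$ is unbounded, so $h_0$ is not in the range.

Suppose that $\Real v>a$. Given $h\in L^p$, extend it by zero and put
\[
    Jh(s):=s^{v-1}\int_s^1u^{-v}h(u)\,du=\int_1^\infty t^{-v}h(ts)\,dt .
\]
Minkowski's inequality gives $\norm{Jh}_p\leq\norm h_p/(\Real v-a)$. By Fubini's theorem,
\[
    v\int_0^sJh=\int_0^1u^{-v}h(u)\min(s,u)^v\,du=\int_0^sh+sJh(s).
\]
That is, $v\,\CC Jh=\CC h+Jh$, whence $(I-v\CC)(h-vJh)=h$.
\end{proof}

\section{Series of resolvents and factorization}\label{sec:factorization}

In this section we prove \eqref{eq:intro}. Let $\Ser$ be the space of meromorphic functions
\begin{equation}\label{eq:class}
    g(w)=b+\sum_{n=0}^\infty\frac{b_n}{n+w},\qquad\text{with}\quad\sum_{n=0}^\infty\frac{\abs{b_n}}{n+1}<\infty .
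\end{equation}
Such a function is holomorphic for $\Real w>0$, and the $b_n$ are its residues. On $\Pi$ we have $\abs{n+w}\geq\max(n+a,\abs w)$. By dominated convergence, $g(w)\to b$ as $w\to\infty$ in $\Pi$, and we write $g(\infty)=b$. We associate with $g$ the operator
\[
    \Phi(g):=bI+\sum_{n=0}^\infty b_nR_n .
\]
This series converges in norm, since $\norm{R_n}\leq1/(n+a)$. By Lemma \ref{lem:resolvent}, the operators $\Phi(g)$ commute with $\CC$ and with each other.

\begin{lemma}\label{lem:binomial}
We have $F\in\Ser$, $F(\infty)=0$ and $\Phi(F)=\Ca$.
\end{lemma}

\begin{proof}
The binomial series reads $\alpha(1-u)^{\alpha-1}=\sum_{n\geq0}c_nu^n$, where $c_n=\alpha\prod_{j=1}^n(1-\alpha/j)$. From
\[
    \abs{1-\alpha/j}^2\leq\exp\bigl(-2\Real\alpha/j+\abs\alpha^2/j^2\bigr)
\]
we get $c_n=O(n^{-\Real\alpha})$, so $\sum\abs{c_n}/(n+a)<\infty$. The series therefore converges in $L^1(u^{a-1}du)$. Now \eqref{eq:F} gives $F(w)=\sum c_n/(n+w)$ on $\Pi$, and \eqref{eq:mink} gives $\Ca=\sum c_nR_n$.
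\end{proof}

\begin{lemma}\label{lem:division}
Let $g\in\Ser$ vanish at $v\in\Pi$. Then the function
\[
    g_v(w):=b+\sum_{n=0}^\infty\frac{n}{n+v}\,\frac{b_n}{n+w}
\]
belongs to $\Ser$ and satisfies $g(w)=(1-v/w)\,g_v(w)$ and $\Phi(g)=(I-v\CC)\,\Phi(g_v)$.
\end{lemma}

\begin{proof}
Since $\abs{n/(n+v)}\leq1$, we have $g_v\in\Ser$. By \eqref{eq:res},
\[
    (I-v\CC)\,nR_n=(n+v)R_n-v\CC,\qquad n\geq0 .
\]
Multiply by $b_n/(n+v)$, sum over $n$, and add $b(I-v\CC)$. The result is
\[
    (I-v\CC)\,\Phi(g_v)=\Phi(g)-v\,g(v)\,\CC=\Phi(g).
\]
The same computation, with $1/w$ in place of $\CC$ and $1/(n+w)$ in place of $R_n$, gives the scalar identity.
\end{proof}

\begin{lemma}\label{lem:inverse}
If $g\in\Ser$ has no zeros in $\Pi\cup\{\infty\}$, then $\Phi(g)$ is invertible.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $\abs g\geq2\delta$ on $\Pi\cup\{\infty\}$, and then $N$ such that $\e:=\sum_{n>N}\abs{b_n}/(n+a)<\delta$. Consider the rational function
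\[
    \rho(\zeta):=b+\sum_{n=0}^N\frac{b_n\zeta}{1+n\zeta}.
\]
We have $\rho(0)=b$ and $\abs{\rho(1/w)-g(w)}\leq\e$ for $w\in\Pi$. By Lemma \ref{lem:resolvent}, $\rho$ has no poles in $\sigma(\CC)$ and $\abs\rho\geq\delta$ there. So, by (A), the partial sum $G:=\rho(\CC)=bI+\sum_{n\leq N}b_nR_n$ is invertible and $r(G^{-1})\leq1/\delta$.

The operator $D:=G-\Phi(g)$ commutes with $G$, and $\norm D\leq\e$. Hence
\[
    r(G^{-1}D)\leq\lim_{k\to\infty}\e\norm{G^{-k}}^{1/k}\leq\e/\delta<1,
\]
and $\Phi(g)=G(I-G^{-1}D)$ is invertible.
\end{proof}

\begin{theorem}\label{th:factorization}
Let $\lambda\neq0$. The function $\lambda-F$ has finitely many zeros $v_1,\dots,v_m$ in $\Pi$, counted with multiplicity (possibly $m=0$), and
\[
    \lambda-\Ca=U\prod_{j=1}^m(I-v_j\CC),
\]
where $U$ is an invertible operator on $L^p$ which commutes with $\CC$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:binomial}, $\lambda-F\in\Ser$ and $\Phi(\lambda-F)=\lambda-\Ca$. The function $\lambda-F$ is holomorphic near $\Pi$ and tends to $\lambda\neq0$ at infinity in $\Pi$, so it has finitely many zeros there. Each application of Lemma \ref{lem:division} removes one of them and preserves the value at infinity. After $m$ steps we reach a function $g\in\Ser$ without zeros in $\Pi\cup\{\infty\}$. Take $U=\Phi(g)$ and apply Lemma \ref{lem:inverse}.
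\end{proof}

\section{The fine spectra of \texorpdfstring{$\Ca$ and $\Ca^*$}{the operators of order alpha}}\label{sec:spectra}

In this section we obtain all the spectral sets from three mapping properties. We write
\[
    E:=F(\partial\Pi)\cup\{0\}.
\]

\begin{proposition}\label{prop:mapping}
Let $\lambda\in\C$. Then:
\begin{enumerate}[(i)]
    \item The operator $\lambda-\Ca^*$ is injective.
    \item The kernel of $\lambda-\Ca$ has finite dimension, and it is non-trivial if and only if $\lambda\in F(\Pi_p)$.
    \item The operator $\lambda-\Ca$ is onto if and only if $\lambda\notin E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Ca^*h=\lambda h$. Since $\Ca s^n=F(n+1)s^n$, duality gives
\[
    \bigl(\lambda-F(n+1)\bigr)\int_0^1s^nh(s)\,ds=0,\qquad n\geq0 .
\]
The numbers $F(n+1)$ are non-zero and tend to $0$, so they differ from $\lambda$ for all $n$ from some $n_0$ on. All the moments of $s^{n_0}h\in L^1$ then vanish, and $h=0$ by the Weierstrass theorem.

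(ii) and (iii) for $\lambda\neq0$. A product of commuting operators is injective, or onto, exactly when each factor is. The dimension of its kernel is at most the sum of the dimensions of their kernels. Both items thus follow from Theorem \ref{th:factorization} and Lemma \ref{lem:factor}.

(ii) for $\lambda=0$. As $0\notin F(\Pi)$, we must show that $\Ca$ is injective, and Abel's classical argument does this. If $\Ca f=0$, the convolution $s^{\alpha-1}*f$ vanishes on $(0,1)$. Take an integer $N>\Real\alpha$. The convolution $s^{N-\alpha-1}*s^{\alpha-1}$ is a non-zero multiple of $s^{N-1}$, so $s^{N-1}*f=0$. Differentiating $N$ times gives $f=0$.

(iii) for $\lambda=0$. By (B), the set of those $\lambda$ for which $\lambda-\Ca$ is not onto equals $\sigma_{ap}(\Ca^*)$, which is closed. We have seen that it contains $F(\partial\Pi)$, so it contains $0=\lim_{t\to\infty}F(a+it)$.
\end{proof}

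The next two statements contain Theorems 5.3 and 5.4 of \cite{AMM}, where the variable is $z=w-a$. In item (iii) of the first one, only the inclusion $\supseteq$ is stated in \cite{AMM}.

\begin{theorem}\label{th:dual}
Let $\Real\alpha>0$ and $1\leq q<\infty$, and let $\Pi=\{\Real w\geq1/q\}$. On $L^q[0,1]$ we have
\begin{enumerate}[(i)]
    \item $\sigma(\Ca^*)=F(\Pi)\cup\{0\}$.
    \item $\sigma_{point}(\Ca^*)=\emptyset$.
    \item $\sigma_{ap}(\Ca^*)=F(\partial\Pi)\cup\{0\}$.
    \item $\sigma_r(\Ca^*)=F(\Pi^\circ)$ if $q>1$, and $\sigma_r(\Ca^*)=F(\Pi)$ if $q=1$.
    \item $\sigma_{ess}(\Ca^*)=F(\partial\Pi)\cup\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (ii) is Proposition \ref{prop:mapping}(i). By (B), items (iii) and (iv) are Proposition \ref{prop:mapping}(iii) and (ii), respectively. Since $\sigma=\sigma_{ap}\cup\sigma_r$, item (i) follows.

For item (v), let first $\lambda\notin E$. Then $\lambda-\Ca^*$ is injective with closed range. By (B), the codimension of this range is $\dim\ker(\lambda-\Ca)<\infty$. If $\lambda\in E$, then $\lambda-\Ca^*$ is injective but not bounded below. Its range is not closed, and so has infinite codimension.
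\end{proof}

\begin{theorem}\label{th:direct}
Let $\Real\alpha>0$ and $1<p\leq\infty$, and let $\Pi=\{\Real w\geq1-1/p\}$. On $L^p[0,1]$ we have
\begin{enumerate}[(i)]
    \item $\sigma(\Ca)=F(\Pi)\cup\{0\}$.
    \item $\sigma_{point}(\Ca)=F(\Pi^\circ)$ if $p<\infty$, and $\sigma_{point}(\Ca)=F(\Pi)$ if $p=\infty$.
    \item $\sigma_{ap}(\Ca)=F(\Pi)\cup\{0\}$.
    \item $\sigma_r(\Ca)=\emptyset$ if $p<\infty$.
    \item $\sigma_{ess}(\Ca)=F(\partial\Pi)\cup\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows by duality, and item (ii) is Proposition \ref{prop:mapping}(ii). If $p<\infty$, the annihilator of $\ran(\lambda-\Ca)$ in $L^q$ is $\ker(\lambda-\Ca^*)=\{0\}$, which gives item (iv).

If $\lambda\notin E$, then $\lambda-\Ca$ is onto and has finite-dimensional kernel. If $\lambda\in E$, the range of $\lambda-\Ca^*$ is not closed, and by (B) neither is the range of $\lambda-\Ca$. This proves item (v) and the inclusion $E\subseteq\sigma_{ap}(\Ca)$. The remaining points of the spectrum are eigenvalues, and item (iii) follows.
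\end{proof}

\begin{corollary}[{\cite[Corollary 5.5]{AMM}}]
If $\alpha>0$, the norms of $\Ca$ on $L^p$ and of $\Ca^*$ on $L^q$ are both equal to $\Gamma(\alpha+1)\Gamma(1/q)/\Gamma(\alpha+1/q)$.
\end{corollary}

\begin{proof}
This number is $F(a)$. It is an upper bound by \eqref{eq:mink} and duality, and it belongs to the spectrum.
\end{proof}

\begin{remark}
For $\lambda\notin E$, each factor $I-v_j\CC$ in Theorem \ref{th:factorization} is onto and has one-dimensional kernel. Hence $\dim\ker(\lambda-\Ca)=m$, and this is the Fredholm index of $\lambda-\Ca$.
\end{remark}

\begin{remark}
On $L^\infty[0,1]$ we have $\sigma_r(\Ca)=E$. Indeed, $\lambda-\Ca$ is onto for $\lambda\notin E$. The range of $\Ca$ consists of functions continuous on $(0,1]$, so it is not dense. Finally, let $\lambda=F(v)$ with $\Real v=1$. Every $h\in\ran(\lambda-\Ca)$ lies in $\ran(I-v\CC)$, so the integrals in \eqref{eq:obstruction} are bounded. On the other hand,
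\[
    \abs*{\int_\e^1s^{-v}h(s)\,ds}\geq\bigl(1-\norm{h-s^{v-1}}_\infty\bigr)\log(1/\e).
\]
Therefore $\norm{h-s^{v-1}}_\infty\geq1$, and the range is not dense.
\end{remark}

\begin{example}
Take $\alpha=p=3$, as in \cite[Example 5.8]{AMM}, so that $F(w)=6/(w(w+1)(w+2))$. Let $\lambda=F(2/3+it)$ with $t\to+\infty$. The other two solutions of $F(w)=\lambda$ are $(1+o(1))\,e^{\pm2\pi i/3}\,it$, and one of them lies in $\Pi^\circ$. Thus, for large $t$, the point $\lambda$ is interior to the spectrum and belongs to $\sigma_r(\CC_3^*)$. The general inclusions $\partial\sigma\subseteq\sigma_{ap}$ and $\sigma\setminus\sigma_r\subseteq\sigma_{ap}$ say nothing about it. The factorization does show that $\lambda\in\sigma_{ap}(\CC_3^*)$, because the factor $I-(2/3+it)\CC$ is not onto.
\end{example}

\end{document}
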